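\documentclass[reqno,a4paper]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{convention}[subsection]{Convention}

\newlist{tfae}{enumerate}{1}
\setlist[tfae]{label=\textup{(\roman*)}}
\newlist{claims}{enumerate}{1}
\setlist[claims]{label=\textup{(\alph*)}}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\ov}[1]{\overline{#1}}
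\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Lat}{\mathrm{L}}
\newcommand{\Mp}{\mathrm{M}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{A solution of Mackey's problem on modular pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve a problem posed by Mackey in 1945: there is an incomplete normed space in whose lattice of closed subspaces the modular pairs are exactly the dual modular pairs. Treating the two conditions as the two halves of the normality of an antinormal composite, we measure their difference by a snake sequence which compares a normed space with its completion. Our main result is that an infinite-dimensional Banach space is the completion of such an example if and only if it is hereditarily indecomposable. We also prove that every modular pair of a normed space is dual modular precisely when each quotient of the space is complete or has a hereditarily indecomposable completion. The quotient hereditarily indecomposable spaces turn out to be those in which every dense hyperplane is an example. We end with explicit models: a \(\sigma\)-compact example inside the Gowers--Maurey space, and an incomplete inner product space in which every dual modular pair is modular.
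\end{abstract}

\maketitle

\section{Introduction}\label{S:Introduction}

The open mapping theorem is visible in the lattice of closed subspaces of a Banach space. Two closed subspaces \(A\) and \(B\) of a normed space form a dual modular pair when their sum is closed, and a modular pair when the addition \(A\times B\to A+B\) is open. In a complete space the two conditions therefore agree. These facts are due to Mackey~\cite{Mackey45}, who asked at the end of the same paper whether there is an \emph{incomplete} normed space in which the two conditions agree.

This paper shows that there is, and determines which completions occur. The closest earlier work goes in the opposite direction. Holland~\cite{Holland69} proved that no inner product space is an example. Hamhalter~\cite{Hamhalter92} later studied the relation between these conditions and completeness in normed spaces without an inner product. The lattice-theoretic background is in the book of F.~and S.~Maeda~\cite{MaeMae70}. To our knowledge, Mackey's question has remained open. Our answer explains the difficulty: the completion of any example is hereditarily indecomposable, and no such Banach space was known before the work of Gowers and Maurey~\cite{GowMau93}. This necessary condition continues the line of \cite{Holland69,Hamhalter92}; we have not determined its exact overlap with the second paper, and claim no priority for the cases treated there. The examples, and the proof that the condition is sufficient, are the main contribution.

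Our terminology is taken from the work of Caviglia, Mesiti and Van~der Linden on the two-categorical Snake Lemma~\cite{CMV26}. They express exactness through \emph{antinormal composites}, a subobject followed by a quotient, and through \emph{dinversion}, which exchanges the roles of the two and goes back in dimension one to~\cite{PVdL24}. In a lattice, such a composite is normal when the transposition \([a\wedge b,a]\to[b,a\vee b]\) is invertible. They observe that the unit and the counit of this transposition are governed by a modular and a dual modular pair, and apply this to Hilbert spaces \cite[Sections~8 and~9]{CMV26}. Mackey's problem, which they do not consider, asks in this language whether only completeness can make the two halves of normality equivalent.

The obstacle is that passing to the completion does not preserve intersections of closed subspaces. Our approach is to place an antinormal composite and its completion in one ladder. The resulting snake sequence is unchanged by dinversion, up to a sign, and has an obstruction to modularity at one end and an obstruction to dual modularity at the other. Its middle term lives in the quotient of the completion by the given space, where it can be controlled.

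We assume the basic theory of Banach spaces, as in~\cite{LinTza77}. From \cite{CMV26} we borrow the vocabulary; the only Snake Lemma our proofs need is the one for vector spaces. The deep ingredient is Theorem~\ref{T:GM}, due to Gowers and Maurey and to Ferenczi.

\subsection{Main results}\label{SS:MainResults}

A normed space is \dfn{cross-symmetric} when its modular pairs are dual modular, \dfn{dual cross-symmetric} when its dual modular pairs are modular, and \dfn{balanced} when it is both. Mackey's problem asks for an incomplete balanced space. Our results form four groups.

The first, in Section~\ref{S:Snake}, is the snake sequence of a completion (Theorem~\ref{T:Snake}). It shows that a modular pair is dual modular exactly when a certain \emph{defect} map preserves its meet (Corollary~\ref{C:Meet}).

The second, in Section~\ref{S:Cross}, is a classification. A normed space is cross-symmetric if and only if each of its quotients is complete or has a hereditarily indecomposable completion. For spaces of finite codimension in their completion, this condition also characterises the balanced ones (Theorem~\ref{T:Classification}).

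The third, in Section~\ref{S:Mackey}, is the solution of the problem. An infinite-dimensional Banach space has a balanced proper dense subspace if and only if it is hereditarily indecomposable, and the subspace may then be taken to be a hyperplane (Theorem~\ref{T:Main}).

The fourth, in Section~\ref{S:Models}, concerns quotient hereditarily indecomposable spaces. They are those in which \emph{every} dense hyperplane is balanced (Theorem~\ref{T:QHI}) and, among separable real spaces, those which have a \emph{\(\sigma\)-compact} balanced dense subspace (Theorem~\ref{T:SigmaCompact}). This gives an example defined by a formula (Example~\ref{Ex:Explicit}). It also shows that neither half of Mackey's condition implies the other, and that the dual half does not force an inner product space to be complete (Proposition~\ref{P:Independent}).

\section{Preliminaries}\label{S:Preliminaries}

\subsection{Completions}\label{SS:Completions}

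The field of scalars \(\K\) is \(\mathbb{R}\) or \(\mathbb{C}\), and subspaces are closed only when we say so. For a normed space \(X\), we write \(\Lat(X)\) for the lattice of its closed subspaces, so that \(A\wedge B=A\cap B\) and \(A\vee B\) is the closure of \(A+B\) in \(X\).

\begin{convention}
Throughout, \(X\) is a dense subspace of a Banach space \(Y\), and a bar denotes closure in \(Y\). Thus \(\ov{A}\cap X=A\) for \(A\in\Lat(X)\). A \dfn{quotient} is always a quotient by a closed subspace.
\end{convention}

For \(N\in\Lat(X)\), the map \(X/N\to Y/\ov{N}\) is an isometry with dense range. Hence \(Y/\ov{N}\) is the completion of \(X/N\), and \(X/N\) is complete if and only if \(X+\ov{N}=Y\). If \(X\) has finite codimension in its completion, then so has \(X/N\).

Two subspaces \(E\) and \(F\) of a normed space are \dfn{independent} when there is \(\gamma>0\) such that \(\norm{e+f}\geq\gamma\norm{e}\) for all \(e\in E\) and \(f\in F\). This relation is symmetric, since then \(\norm{f}\leq(1+\gamma^{-1})\norm{e+f}\), and it passes to closures. Closed subspaces of a Banach space are independent if and only if they meet in \(0\) and have a closed sum.

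\subsection{Transpositions and dinversion}\label{SS:Transpositions}

For elements \(a\), \(b\) of a lattice, \(\Mp(b,a)\) means that \((c\vee b)\wedge a=c\vee(b\wedge a)\) for all \(c\leq a\), and \(\Mp^{*}(a,b)\) means that \((c\wedge a)\vee b=c\wedge(a\vee b)\) for all \(c\geq b\). These are the relations of being a \dfn{modular pair} and a \dfn{dual modular pair}. Replacing \(c\) by \(c\vee(a\wedge b)\) in the first and by \(c\wedge(a\vee b)\) in the second, we get
\begin{align*}
\Mp(b,a)&\iff(x\vee b)\wedge a=x\quad\text{for all }x\in[a\wedge b,a],\\
\Mp^{*}(a,b)&\iff(z\wedge a)\vee b=z\quad\text{for all }z\in[b,a\vee b].
\end{align*}
As in \cite[Section~9]{CMV26}, these say that the unit, respectively the counit, of the adjunction between the transposition \(x\mapsto x\vee b\) and the map \(z\mapsto z\wedge a\) is an identity.

For \(A\), \(B\in\Lat(X)\), the \dfn{antinormal composite} of the pair is the operator \(A\to X\to X/B\), and its \dfn{dinversion} is \(B\to X\to X/A\). The former induces an injective operator
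\[
j\colon A/(A\cap B)\longrightarrow X/B.
\]
The following criteria are Mackey's~\cite{Mackey45}. We prove them in the form in which we use them.

\begin{proposition}[Mackey]\label{P:Mackey}
Let \(A\), \(B\in\Lat(X)\) and put \(N=A\cap B\).
\begin{claims}
\item \(\Mp(B,A)\) holds if and only if \(j\) is bounded below, if and only if \(A/N\) and \(B/N\) are independent in \(X/N\).
\item \(\Mp^{*}(A,B)\) holds if and only if \(j\) has closed range, if and only if \(A+B\) is closed in \(X\).
\end{claims}
In particular both relations are symmetric, and they coincide when \(X\) is complete.
\end{proposition}
\begin{proof}
Besides its quotient norm, \(A/N\) carries the weaker norm \(u\mapsto\norm{ju}\). For a closed \(C\) with \(N\subseteq C\subseteq A\), the space \((C\vee B)/B\) is the closure of \(j(C/N)\) in \(X/B\). So \(((C\vee B)\wedge A)/N\) is the closure of \(C/N\) for the weaker norm, and \(\Mp(B,A)\) says that the two norms have the same closed subspaces. This holds if they are equivalent. Conversely, two norms with the same closed hyperplanes have the same continuous functionals. By uniform boundedness they have the same bounded sets, so they are equivalent. This is the first equivalence of~(a). The second follows from \(\norm{j(a+N)}=\inf_{b\in B}\norm{a+b+N}\).

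For~(b), the range of \(j\) is \((A+B)/B\), which is closed if and only if \(A+B\) is. If \(A+B\) is closed, then every \(Z\in[B,A\vee B]\) equals \((Z\cap A)+B\), whence \(\Mp^{*}(A,B)\). If not, take \(x\in A\vee B\) outside \(A+B\). Then \(Z=B+\K x\) is closed and \(Z\cap A\subseteq B\), so that \((Z\wedge A)\vee B=B\neq Z\).

When \(X\) is complete, \(j\) is an injective operator between Banach spaces, and the open mapping theorem gives the last assertion.
\end{proof}

So dinversion preserves each half of normality separately, and we may speak of modular and dual modular pairs without regard to order. The first two terms below are those of~\cite{MaeMae70}.

\begin{definition}\label{D:Balanced}
A normed space \(X\) is \dfn{cross-symmetric} when every modular pair of \(\Lat(X)\) is dual modular, and \dfn{dual cross-symmetric} when every dual modular pair is modular. It is \dfn{balanced} when both conditions hold. A pair \((A,B)\) is \dfn{degenerate} when \(A\cap B\) has finite codimension in \(A\) or in \(B\).
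\end{definition}

\begin{corollary}\label{C:Quotients}
A degenerate pair is modular and dual modular. If \(N\subseteq A\cap B\) is closed, then \((A,B)\) is modular, dual modular or degenerate in \(X\) exactly when \((A/N,B/N)\) is so in \(X/N\). Hence cross-symmetry and dual cross-symmetry are inherited by quotients.
\end{corollary}
\begin{proof}
For a degenerate pair we may assume, by symmetry, that the domain of \(j\) is finite-dimensional; then \(j\) is bounded below and has closed range. For the second assertion, the operators \(j\) of the two pairs are isometrically identified.
\end{proof}

\subsection{Hereditarily indecomposable spaces}\label{SS:HI}

An infinite-dimensional Banach space is \dfn{hereditarily indecomposable} (HI) when no two of its infinite-dimensional closed subspaces are independent. It is \dfn{quotient hereditarily indecomposable} (QHI) when all of its infinite-dimensional quotients are HI. A quotient of an HI space by a finite-dimensional subspace is HI, being isomorphic to a closed subspace of finite codimension.

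\begin{theorem}[Gowers--Maurey, Ferenczi]\label{T:GM}
Over \(\mathbb{R}\) and over \(\mathbb{C}\), there is a reflexive HI Banach space with a normalised Schauder basis~\cite{GowMau93}. The real Gowers--Maurey space is moreover QHI~\cite{Ferenczi99}.
\end{theorem}

\begin{lemma}\label{L:ClosedSums}
Let \(E\) and \(F\) be closed subspaces of a Banach space \(Y\) such that \(E+F\) is closed. If \(Y\) is QHI, or if \(Y\) is HI and \(E\cap F\) is finite-dimensional, then \((E,F)\) is degenerate.
\end{lemma}
\begin{proof}
Put \(N=E\cap F\). By Proposition~\ref{P:Mackey}, \(E/N\) and \(F/N\) are independent in \(Y/N\). Under either hypothesis \(Y/N\) is finite-dimensional or HI, so one of them is finite-dimensional.
\end{proof}

\section{The snake sequence of a completion}\label{S:Snake}

\subsection{The defect}\label{SS:Defect}

The \dfn{defect} of \(A\in\Lat(X)\) is the subspace
\[
\D(A)=(\ov{A}+X)/X\cong\ov{A}/A
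\]
of the vector space \(Y/X\). It vanishes exactly when \(A\) is complete. The map \(\D\) is monotone, so \(\D(A\cap B)\subseteq\D(A)\cap\D(B)\), and the next theorem computes the difference.

\begin{theorem}[The snake sequence]\label{T:Snake}
For all \(A\), \(B\in\Lat(X)\) there is a short exact sequence of vector spaces
\begin{equation}\label{E:Snake}
0\longrightarrow\frac{\ov{A}\cap\ov{B}}{\ov{A\cap B}}\longrightarrow\frac{\D(A)\cap\D(B)}{\D(A\cap B)}\overset{\partial}{\longrightarrow}\frac{X\cap(\ov{A}+\ov{B})}{A+B}\longrightarrow0,
\end{equation}
whose first map is induced by the projection \(Y\to Y/X\).
\end{theorem}
\begin{proof}
The antinormal composites of \((A,B)\) in \(X\), of \((\ov{A},\ov{B})\) in \(Y\) and of \((\D(A),\D(B))\) in \(Y/X\) are the verticals of a commutative ladder
\[
\xymatrix{
0\ar[r]&A\ar[r]\ar[d]&\ov{A}\ar[r]\ar[d]&\D(A)\ar[r]\ar[d]&0\\
0\ar[r]&X/B\ar[r]&Y/\ov{B}\ar[r]&(Y/X)/\D(B)\ar[r]&0.}
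\]
Its rows are exact, because \(\ov{A}\cap X=A\), \(\ov{B}\cap X=B\) and \((Y/X)/\D(B)=Y/(X+\ov{B})\). The Snake Lemma gives an exact sequence
\[
0\to A\cap B\to\ov{A}\cap\ov{B}\xrightarrow{\ \pi\ }\D(A)\cap\D(B)\xrightarrow{\ \partial\ }X/(A+B)\to Y/(\ov{A}+\ov{B}).
\]
The image of \(\partial\) is the kernel of the last map, which is the third term of~\eqref{E:Snake}. The subspace \(\ov{A\cap B}\) contains the kernel of \(\pi\) and is mapped by \(\pi\) onto \(\D(A\cap B)\). Dividing out these two subspaces yields~\eqref{E:Snake}.
\end{proof}

Explicitly, if \(a\in\ov{A}\) and \(b\in\ov{B}\) have the same class in \(Y/X\), then \(\partial\) sends that class to the class of \(a-b\). Dinversion therefore changes only the sign of \(\partial\).

\subsection{The two ends of the sequence}\label{SS:Ends}

When \(\ov{A}+\ov{B}\) is closed, the first term of~\eqref{E:Snake} is the obstruction to modularity and the third is the obstruction to dual modularity.

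\begin{proposition}\label{P:Ends}
Let \(A\), \(B\in\Lat(X)\).
\begin{claims}
\item The pair is modular if and only if \(\ov{A}+\ov{B}\) is closed and \(\ov{A}\cap\ov{B}=\ov{A\cap B}\).
\item If \(\ov{A}+\ov{B}\) is closed, then the pair is dual modular if and only if \(X\cap(\ov{A}+\ov{B})=A+B\).
\item If the pair is dual modular and \(X\) has finite codimension in \(Y\), then \(\ov{A}+\ov{B}\) is closed.
\end{claims}
\end{proposition}
\begin{proof}
The operator \(j\) is bounded below if and only if its extension \(\ov{A}/\ov{A\cap B}\to Y/\ov{B}\) to the completions is. By the open mapping theorem, this means that the extension is injective and has closed range, which is~(a). Under the hypothesis of~(b), the closure of \(A+B\) in \(X\) is \(X\cap(\ov{A}+\ov{B})\).

For~(c), put \(W=\ov{A+B}\). Then \(A+B=W\cap X\) has finite codimension in \(W\), and hence so has \(\ov{A}+\ov{B}\). The latter is the range of the addition \(\ov{A}\times\ov{B}\to W\). A bounded operator between Banach spaces whose range has finite codimension has closed range.
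\end{proof}

\begin{corollary}\label{C:Meet}
A modular pair \((A,B)\) is dual modular if and only if \(\D(A\cap B)=\D(A)\cap\D(B)\).
\end{corollary}
\begin{proof}
By Proposition~\ref{P:Ends}(a), the first term of~\eqref{E:Snake} vanishes and \(\ov{A}+\ov{B}\) is closed. So \(\partial\) is bijective, and Proposition~\ref{P:Ends}(b) applies.
\end{proof}

\section{Cross-symmetry and completeness}\label{S:Cross}

\subsection{Prescribing the defect}\label{SS:Prescribing}

By Corollary~\ref{C:Meet}, cross-symmetry fails as soon as two independent subspaces share a nonzero defect. We produce such subspaces by the classical principle of small perturbations \cite[Section~1.a]{LinTza77}.

A \dfn{biorthogonal system} is a family of vectors \(y_{\iota}\) and continuous functionals \(y_{\iota}^{*}\) with \(y_{\iota}^{*}(y_{\kappa})=\delta_{\iota\kappa}\). Every infinite-dimensional Banach space contains an infinite one. By a theorem of Markushevich, every separable Banach space contains a countable one whose vectors span a dense subspace \cite[Section~1.f]{LinTza77}.

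\begin{lemma}\label{L:Perturb}
Let \((y_{\iota},y_{\iota}^{*})\) be a countable biorthogonal system in \(Y\), and let each \(C_{\iota}\) be a dense subset of \(Y\). Then there is an automorphism \(U\) of \(Y\) such that \(Uy_{\iota}\in C_{\iota}\) for all \(\iota\), and which is the identity on \(\bigcap_{\iota}\ker y_{\iota}^{*}\).
\end{lemma}
\begin{proof}
Choose \(u_{\iota}\in C_{\iota}\) with \(\sum_{\iota}\norm{y_{\iota}^{*}}\norm{u_{\iota}-y_{\iota}}<1\), and put \(Uy=y+\sum_{\iota}y_{\iota}^{*}(y)(u_{\iota}-y_{\iota})\). Then \(\norm{U-\id}<1\), so \(U\) is invertible, and \(Uy_{\iota}=u_{\iota}\).
\end{proof}

\begin{proposition}\label{P:Prescribe}
Suppose that \(Y\) is infinite-dimensional and not HI, and let \(V\) be a nonzero finite-dimensional subspace of \(Y\). Then there are \(A\), \(B\in\Lat(X)\) such that \(\ov{A}\) and \(\ov{B}\) are independent, \(V\cap(\ov{A}+\ov{B})=0\), and
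\[
(V+X)/X\subseteq\D(A)\cap\D(B).
\]
\end{proposition}
\begin{proof}
Take independent infinite-dimensional closed subspaces \(E\) and \(F\) of \(Y\). After intersecting both with a closed complement of \(V\), we may assume that \(V\oplus E\oplus F\) is a topological direct sum. Let \(v_{1},\dots,v_{d}\) be a basis of \(V\).

Choose biorthogonal systems \((e_{i,n},e_{i,n}^{*})\) in \(E\) and \((f_{i,n},f_{i,n}^{*})\) in \(F\), indexed by \(1\leq i\leq d\) and \(n\geq1\), with vectors of norm one. Extend each \(e_{i,n}^{*}\) by zero on \(V\oplus F\) and each \(f_{i,n}^{*}\) by zero on \(V\oplus E\), and then extend them to \(Y\) by the Hahn--Banach theorem. The union of the two systems is biorthogonal, and its functionals vanish on \(V\). Every coset of \(X\) is dense in \(Y\). So Lemma~\ref{L:Perturb} provides an automorphism \(U\) of \(Y\), equal to the identity on \(V\), with
\[
Ue_{i,n}\in nv_{i}+X\qquad\text{and}\qquad Uf_{i,n}\in nv_{i}+X.
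\]

Put \(A=X\cap U(E)\) and \(B=X\cap U(F)\). The sum \(V\oplus U(E)\oplus U(F)\) is topologically direct, while \(\ov{A}\subseteq U(E)\) and \(\ov{B}\subseteq U(F)\). This gives the first two assertions. The vectors \(Ue_{i,1}-\frac{1}{n}Ue_{i,n}\) lie in \(X\), hence in \(A\), and they converge to \(Ue_{i,1}\) as \(n\to\infty\). So \(Ue_{i,1}\in\ov{A}\), and its class \(v_{i}+X\) belongs to \(\D(A)\). The same argument puts \(v_{i}+X\) in \(\D(B)\).
\end{proof}

\begin{theorem}\label{T:Obstruction}
Let \(X\) be an incomplete normed space whose completion \(Y\) is not HI. Then \(X\) is not cross-symmetric. If \(X\) has finite codimension in \(Y\), then it is not dual cross-symmetric either.
\end{theorem}
\begin{proof}
Since \(X\neq Y\), the space \(Y\) is infinite-dimensional. Apply Proposition~\ref{P:Prescribe} to a line \(V\) not contained in \(X\). The subspaces \(A\) and \(B\) are independent, so they meet in \(0\) and form a modular pair. But \(\D(A)\cap\D(B)\neq0=\D(A\cap B)\), so the pair is not dual modular, by Corollary~\ref{C:Meet}.

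If \(X\) has finite codimension, apply Proposition~\ref{P:Prescribe} to an algebraic complement \(V\) of \(X\) instead. Then \(\D(A)=\D(B)=Y/X\). Put
\[
A'=X\cap(\ov{A}+V)\qquad\text{and}\qquad B'=X\cap(\ov{B}+V).
\]
We claim that \(\ov{A'}=\ov{A}+V\). The right-hand side is closed and contains \(A'\), and \(A'\) contains \(A\). For \(v\in V\) there is \(a\in\ov{A}\) with \(v-a\in X\); then \(v-a\in A'\), so \(v\in\ov{A'}\). This proves the claim, and likewise \(\ov{B'}=\ov{B}+V\).

Consequently \(\ov{A'}+\ov{B'}=V\oplus\ov{A}\oplus\ov{B}\) is closed, \(\ov{A'}\cap\ov{B'}=V\) and \(A'\cap B'=X\cap V=0\). By Proposition~\ref{P:Ends}(a), the pair \((A',B')\) is not modular. The first map in its snake sequence~\eqref{E:Snake} is the bijection \(V\to Y/X\), so the third term vanishes. By Proposition~\ref{P:Ends}(b), the pair is dual modular.
\end{proof}

The theorem contains Holland's, since an infinite-dimensional Hilbert space is not HI. More generally, we have the following.

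\begin{corollary}\label{C:Complete}
A cross-symmetric normed space whose completion contains an unconditional basic sequence is complete. An arbitrary normed space \(X\) is complete if and only if \(X\times X\) is cross-symmetric.
\end{corollary}
\begin{proof}
The odd and the even terms of an unconditional basic sequence span independent subspaces, and the two factors of \(Y\times Y\) are independent. Apply Theorem~\ref{T:Obstruction}, and Proposition~\ref{P:Mackey} for the case of a complete space.
\end{proof}

\subsection{The classification}\label{SS:Classification}

The obstruction of Theorem~\ref{T:Obstruction} is the only one, provided that we test it on all quotients.

\begin{theorem}\label{T:Classification}
For a normed space \(X\), the following conditions are equivalent:
\begin{tfae}
\item \(X\) is cross-symmetric;
\item every quotient of \(X\) is complete or has an HI completion;
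\item for every modular pair \((A,B)\), the pair is degenerate or \(X/(A\cap B)\) is complete.
\end{tfae}
If \(X\) has finite codimension in its completion, then they are also equivalent to each of the following:
\begin{tfae}[start=4]
\item \(X\) is dual cross-symmetric;
\item \(X\) is balanced.
\end{tfae}
\end{theorem}
\begin{proof}
That (i) implies (ii) follows from Corollary~\ref{C:Quotients} and Theorem~\ref{T:Obstruction}. Assume~(ii), let \((A,B)\) be modular and put \(N=A\cap B\). The subspaces \(A/N\) and \(B/N\) are independent, and so are their closures in the completion of \(X/N\). If \(X/N\) is incomplete, that completion is HI, so \(A/N\) or \(B/N\) is finite-dimensional. This is~(iii). Each alternative in~(iii) makes the pair dual modular, by Corollary~\ref{C:Quotients} and the last assertion of Proposition~\ref{P:Mackey}. So (iii) implies~(i).

Now let \(X\) have finite codimension in \(Y\). Its quotients have finite codimension in their completions, so (iv) implies (ii) by Corollary~\ref{C:Quotients} and the second half of Theorem~\ref{T:Obstruction}. Conversely, assume~(ii) and let \((A,B)\) be dual modular. Passing to \(X/(A\cap B)\), we may suppose that \(A\cap B=0\) and that either \(X\) is complete or \(Y\) is HI. In the first case the pair is modular by Proposition~\ref{P:Mackey}. In the second, \(\ov{A}+\ov{B}\) is closed by Proposition~\ref{P:Ends}(c), and \(\ov{A}\cap\ov{B}\) is finite-dimensional because it meets \(X\) in \(0\). By Lemma~\ref{L:ClosedSums}, one of \(\ov{A}\) and \(\ov{B}\) is finite-dimensional. So \((A,B)\) is degenerate, hence modular. Thus (ii) and (iv) are equivalent, and (v) is the conjunction of (i) and~(iv).
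\end{proof}

\begin{remark}\label{R:Codimension}
Finite codimension is used only in the passages between (ii) and (iv), and it cannot be dropped from either of them: see Proposition~\ref{P:Independent}. Without it, the equivalence of (i) and (iii) still shows that \(X\) is balanced if and only if every pair which is modular \emph{or} dual modular is degenerate or has a complete quotient \(X/(A\cap B)\).
\end{remark}

\section{Mackey's problem in hereditarily indecomposable spaces}\label{S:Mackey}

\subsection{A hyperplane with complete quotients}\label{SS:Hyperplane}

An HI space may have infinite-dimensional quotients which are not HI~\cite{Ferenczi99}. So Theorem~\ref{T:Classification} does not make every dense hyperplane of an HI space balanced. We choose the hyperplane in such a way that its quotients by infinite-dimensional closed subspaces are all complete.

The first lemma is known; compare~\cite{PliYos00}. The second is a recursion of the kind that produces Bernstein sets. For a related construction, of incomplete inner product spaces with few splitting subspaces, see Pt\'ak and Weber~\cite{PtaWeb01}. We write \(\cont\) for the cardinality of the continuum.

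\begin{lemma}\label{L:Cardinality}
An HI Banach space has cardinality \(\cont\).
\end{lemma}
\begin{proof}
Let \(E\) be a separable infinite-dimensional closed subspace of an HI space \(Y\). Choose functionals \(\varphi_{n}\) of norm one on \(Y\) with \(\norm{e}=\sup_{n}|\varphi_{n}(e)|\) for all \(e\in E\), and put \(W=\bigcap_{n}\ker\varphi_{n}\). Then \(\norm{e+w}\geq\norm{e}\) for \(e\in E\) and \(w\in W\), so \(W\) is finite-dimensional. Since the \(\varphi_{n}\) embed \(Y/W\) in \(\K^{\mathbb{N}}\), the result follows.
\end{proof}

\begin{lemma}\label{L:Bernstein}
An infinite-dimensional Banach space \(Y\) of cardinality \(\cont\) has a dense hyperplane which contains no infinite-dimensional closed subspace of \(Y\).
\end{lemma}
\begin{proof}
There are at most \(\cont^{\aleph_{0}}=\cont\) separable infinite-dimensional closed subspaces of \(Y\). List them, with repetitions if necessary, as \((E_{\alpha})_{\alpha<\cont}\). Each has algebraic dimension at least \(\cont\). Indeed, if \((y_{n},y_{n}^{*})_{n\geq1}\) is a biorthogonal system in \(E_{\alpha}\) with \(\norm{y_{n}}=1\), then the vectors \(\sum_{n}t^{n}y_{n}\) for \(0<t<1\) are linearly independent, by Vandermonde's determinant.

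We may therefore choose, recursively, \(x_{\alpha}\in E_{\alpha}\) outside the linear span of \(\{x_{\beta}\mid\beta<\alpha\}\). These vectors are linearly independent, so there is a linear form \(\varphi\) on \(Y\) with \(\varphi(x_{\alpha})=1\) for all \(\alpha\). Every infinite-dimensional closed subspace of \(Y\) contains some \(E_{\alpha}\), and hence is not contained in \(\ker\varphi\). In particular the hyperplane \(\ker\varphi\) is not closed, so it is dense.
\end{proof}

\subsection{The theorem}\label{SS:Theorem}

We can now determine the completions of the incomplete balanced spaces.

\begin{theorem}\label{T:Main}
For an infinite-dimensional real or complex Banach space \(Y\), the following conditions are equivalent:
\begin{tfae}
\item \(Y\) is hereditarily indecomposable;
\item \(Y\) has a balanced dense hyperplane;
\item \(Y\) is the completion of an incomplete balanced space;
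\item \(Y\) is the completion of an incomplete cross-symmetric space.
\end{tfae}
\end{theorem}
\begin{proof}
Let \(Y\) be HI. By Lemma~\ref{L:Cardinality}, it has a dense hyperplane \(X\) as in Lemma~\ref{L:Bernstein}. Let \(N\in\Lat(X)\). If \(N\) is infinite-dimensional, then \(\ov{N}\) is not contained in \(X\). Hence \(X+\ov{N}=Y\), and \(X/N\) is complete. If \(N\) is finite-dimensional, then the completion \(Y/N\) of \(X/N\) is HI. So \(X\) satisfies condition~(ii) of Theorem~\ref{T:Classification}, and having codimension one, it is balanced. Thus (i) implies~(ii).

Clearly (ii) implies (iii) and (iii) implies (iv). Finally, (iv) implies (i) by Theorem~\ref{T:Obstruction}.
\end{proof}

\begin{corollary}[Solution of Mackey's problem]\label{C:Mackey}
Over \(\mathbb{R}\) and over \(\mathbb{C}\), there is an incomplete separable normed space in whose lattice of closed subspaces the modular pairs and the dual modular pairs coincide.
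\end{corollary}
\begin{proof}
Apply Theorem~\ref{T:Main} to the spaces of Theorem~\ref{T:GM}.
\end{proof}

\begin{remark}
Applied to Ferenczi's uniformly convex HI space~\cite{Ferenczi97}, Theorem~\ref{T:Main} gives a uniformly convex example. So Holland's theorem does not extend from inner product spaces to uniformly convex ones.
\end{remark}

\section{Explicit models}\label{S:Models}

The hyperplane of Theorem~\ref{T:Main} comes from a well-ordering. In this section we show that a QHI completion makes a careful choice unnecessary, and allows examples given by a formula.

\subsection{Arbitrary hyperplanes}\label{SS:Arbitrary}

We first ask when the choice of the hyperplane is irrelevant.

\begin{theorem}\label{T:QHI}
For an infinite-dimensional Banach space \(Y\), the following conditions are equivalent:
\begin{tfae}
\item \(Y\) is quotient hereditarily indecomposable;
\item every dense subspace of \(Y\) is cross-symmetric;
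\item every dense hyperplane of \(Y\) is balanced.
\end{tfae}
\end{theorem}
\begin{proof}
The completion of a quotient of a dense subspace of \(Y\) is a quotient of \(Y\). So Theorem~\ref{T:Classification} shows that (i) implies (ii), and also that (ii) implies~(iii).

Assume~(iii), and let \(Y/M\) be an infinite-dimensional quotient. Let \(X'\) be the kernel of a discontinuous linear form on \(Y/M\), and let \(X\) be its preimage in \(Y\). Then \(X\) is a dense hyperplane of \(Y\) containing \(M\), and \(X/M=X'\) is incomplete, with completion \(Y/M\). By Theorem~\ref{T:Classification}, \(Y/M\) is HI.
\end{proof}

In an HI space which is not QHI, some dense hyperplanes are thus balanced and others are not.

\subsection{Ranges of compact operators}\label{SS:Ranges}

From here on the scalars are real. We write \(G\) for the Gowers--Maurey space, \((e_{n})_{n\geq1}\) for its normalised basis and \(e_{n}^{*}\) for the coordinate functionals. Recall that an infinite-dimensional \(\sigma\)-compact normed space is incomplete, by Baire's theorem.

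\begin{proposition}\label{P:Range}
Every separable infinite-dimensional real Banach space \(Y\) has a \(\sigma\)-compact dense subspace in which every dual modular pair is degenerate. This subspace is incomplete and dual cross-symmetric.
\end{proposition}
\begin{proof}
Let \((y_{n},y_{n}^{*})_{n\geq1}\) be a biorthogonal system in \(Y\) whose vectors have norm one and span a dense subspace. Since the \(e_{n}^{*}\) are uniformly bounded, the formula
\begin{equation}\label{E:T}
Tz=\sum_{n\geq1}2^{-n}e_{n}^{*}(z)\,y_{n}
\end{equation}
defines a compact operator \(T\colon G\to Y\). It is injective, because \(y_{n}^{*}(Tz)=2^{-n}e_{n}^{*}(z)\), and its range \(X\) contains every \(y_{n}\). As \(G\) is reflexive, the image of its closed unit ball is weakly compact, hence closed, hence compact. So \(X\) is \(\sigma\)-compact, dense and incomplete.

Let \((A,B)\) be a dual modular pair of \(\Lat(X)\). The continuous linear bijection \(T\colon G\to X\) pulls it back to closed subspaces \(T^{-1}A\) and \(T^{-1}B\) whose sum \(T^{-1}(A+B)\) is closed. Since \(G\) is QHI, they form a degenerate pair, by Lemma~\ref{L:ClosedSums}. Degeneracy is preserved by linear bijections, so \((A,B)\) is degenerate, and it is modular by Corollary~\ref{C:Quotients}.
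\end{proof}

\begin{theorem}\label{T:SigmaCompact}
An infinite-dimensional real Banach space \(Y\) has a \(\sigma\)-compact balanced dense subspace if and only if it is separable and QHI.
\end{theorem}
\begin{proof}
If \(Y\) is separable and QHI, then the subspace of Proposition~\ref{P:Range} is also cross-symmetric, by Theorem~\ref{T:QHI}.

Conversely, let \(X\) be a \(\sigma\)-compact balanced dense subspace of \(Y\). Then \(Y\) is separable. Let \(M\) be a closed subspace of infinite codimension. Take a countable biorthogonal system in \(M\) whose vectors span a dense subspace of \(M\), and extend its functionals to \(Y\). By Lemma~\ref{L:Perturb}, some automorphism \(U\) of \(Y\) carries all of its vectors into \(X\). Then \(N=X\cap U(M)\) is dense in \(U(M)\), so the completion of \(X/N\) is \(Y/U(M)\), which is isomorphic to \(Y/M\). The space \(X/N\) is infinite-dimensional and \(\sigma\)-compact, hence incomplete. By Theorem~\ref{T:Classification}, \(Y/M\) is HI.
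\end{proof}

\begin{example}\label{Ex:Explicit}
Taking \(Y=G\) and \(y_{n}=e_{n}\) in~\eqref{E:T}, we find that
\[
X=\Bigl\{x\in G\Bigm|\sum_{n\geq1}2^{n}e_{n}^{*}(x)\,e_{n}\text{ converges in }G\Bigr\},
\]
with the norm of \(G\), is an incomplete balanced space. In it, a pair of closed subspaces is modular if and only if it is dual modular, if and only if it is degenerate.
\end{example}

\subsection{The two halves of Mackey's condition}\label{SS:Halves}

In finite codimension, cross-symmetry and its dual are equivalent by Theorem~\ref{T:Classification}. In general they are not comparable.

\begin{proposition}\label{P:Independent}
There is an incomplete inner product space which is dual cross-symmetric and not cross-symmetric. There is also a normed space which is cross-symmetric and not dual cross-symmetric.
\end{proposition}
\begin{proof}
Proposition~\ref{P:Range}, applied to \(Y=\ell_{2}\), gives an incomplete dual cross-symmetric inner product space. It is not cross-symmetric, by Theorem~\ref{T:Obstruction}.

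For the second example, let \(X\) be the linear span of the basis of \(G\). It is cross-symmetric by Theorem~\ref{T:QHI}. Let \(A\) and \(B\) be the linear spans of the \(e_{n}\) with \(n\) even and with \(n\) odd. They are closed in \(X\), being defined by the vanishing of coordinate functionals. Since \(A+B=X\), they form a dual modular pair. They meet in \(0\), and they are not independent because \(G\) is HI. So the pair is not modular.
\end{proof}

\end{document}
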